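\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\geo}{{\rm Geo}}
\newcommand{\gopt}{{\rm OptGeo}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Everywhere branching geodesics in strong $CD(K,N)$-spaces]
{Everywhere branching geodesics\\ in strong $CD(K,N)$-spaces}
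\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact, homogeneous and non-collapsed strong $CD(K,n)$-spaces in which geodesics branch at every point. They are essentially non-branching, but none of their tangent cones is. Such spaces exist arbitrarily close to the round $S^3\times S^3$, with almost the same positive curvature bound.

For every $N>3$ we also construct a strong $CD(K,N)$-space on the three-dimensional ball in which every interior geodesic is a limit of branching geodesics. On surfaces no branching is possible.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $CD(K,N)$ of Sturm \cite{S} and of Lott and Villani \cite{LV} holds in all finite-dimensional normed spaces, so it does not prevent geodesics from branching. Rajala and Sturm \cite{RS} showed that the situation improves if the entropy is $K$-convex along \emph{every} Wasserstein geodesic. Such \emph{strong $CD(K,\infty)$-spaces} are \emph{essentially non-branching}: each optimal geodesic plan with absolutely continuous endpoints is concentrated on a non-branching set of geodesics. Essential non-branching has since become the standard assumption of the theory. In finite dimensions it yields optimal maps \cite{CM1}, sharp isoperimetric inequalities \cite{CM2} and the local-to-global property \cite{CMi}.

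The theorem of \cite{RS} leaves open whether the word ``essentially'' is needed. For $RCD(K,N)$-spaces with $N<\infty$ it is not. These spaces are non-branching by a theorem of Deng \cite{D}, which builds on the work of Colding and Naber \cite{CN}. Smooth Finsler manifolds are non-branching as well. It is therefore natural to ask whether all finite-dimensional spaces covered by \cite{RS} are non-branching, at least outside a set of measure zero.

We show that the answer is no. By a \emph{strong $CD(K,N)$-space} we mean a $CD(K,N)$-space which is also a strong $CD(K,\infty)$-space. We call a geodesic $\gamma$ \emph{branching}, and $\gamma_t$ with $t\in(0,1)$ a \emph{branching point}, if another geodesic agrees with $\gamma$ on $[0,t]$ but on no longer initial interval.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected non-abelian Lie group of dimension $n$ and rank at least two. Let $g$ be a bi-invariant Riemannian metric on $G$ with $\Ric_g\ge K$, and let $\epsilon>0$. Then there is a left-invariant distance $\sfd$, which is $(1+\epsilon)$-bi-Lipschitz to $\sfd_g$, such that $(G,\sfd,\mathscr H^n)$ is a strong $CD(K-\epsilon,n)$-space and every point of $G$ is a branching point.
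\end{theorem}

The groups $S^3\times \mathbb T^{n-3}$ give examples in every dimension $n\ge4$, and $S^3\times S^3$ gives examples with positive curvature. The spaces are closed homogeneous manifolds, and they are non-collapsed, in the sense that the reference measure is the Hausdorff measure of dimension $N=n$. None of these properties can therefore replace infinitesimal Hilbertianity in Deng's theorem.

If we give up control of $K$, the branching can be modelled on any normed space, for instance on the $l_\infty$-plane.

\begin{theorem}\label{thm:norm}
Let $E$ be a normed space of dimension $m<\infty$ and let $G=(S^3)^m$. There are $K\in\R$ and a left-invariant distance $\sfd$ such that $(G,\sfd,\mathscr H^{3m})$ is a strong $CD(K,3m)$-space and every point of $G$ is the centre of an isometrically embedded ball of $E$.
\end{theorem}

It is well known that essential non-branching can be lost in a measured Gromov--Hausdorff limit. Our examples show that it can be lost in every blow-up of a single space.

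\begin{corollary}\label{cor:tangent}
There is a compact essentially non-branching $CD(1,6)$-space none of whose tangent cones is essentially non-branching.
\end{corollary}

In the examples above there are branching geodesics through all points, but only in special directions. A second construction makes them dense among all geodesics.

\begin{theorem}\label{thm:dense}
For every $K\in\R$ and $N>3$ there are a distance $\sfd$ on the closed unit ball $\BB\subset\R^3$, bi-Lipschitz to the Euclidean one, and a measure $\mm$ with smooth positive density, such that $(\BB,\sfd,\mm)$ is a strong $CD(K,N)$-space and every geodesic contained in the interior of $\BB$ is a uniform limit of branching geodesics.
\end{theorem}

The dimension three cannot be lowered.

\begin{proposition}\label{prop:surface}
In a strong $CD(K,N)$-space with $N<\infty$, no branching point has a neighbourhood homeomorphic to $\R^2$.
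\end{proposition}

We do not settle whether branching can occur when $N\le3$. We also do not settle the rectifiability of $CD(K,N)$-spaces, for which see \cite{MMR}. Corollary \ref{cor:tangent} shows that a blow-up approach to that problem has to handle branching tangents even if the space itself is essentially non-branching.

Branching $CD$-spaces with additional properties were given by Ohta \cite{O2} and by Magnabosco \cite{Ma1,Ma2}, and branching limits under a Kato bound on the Ricci curvature by Carron, Mondello and Tewodrose \cite{CMT}. To our knowledge no finite-dimensional strong $CD$-space with a branching geodesic has appeared in the literature.

Our spaces are limits of smooth Finsler manifolds, and we rely on the work of Ohta \cite{O1} and of Ohta and Sturm \cite{OS} on their curvature. The metrics in Section \ref{sec:group} are Finsler relatives of Cheeger's deformation along a maximal torus \cite{Ch}. Lemma \ref{lma:ricci} extends the classical formula for the Ricci curvature of a left-invariant metric \cite{Mi}; for Finsler metrics see also Huang \cite{H}. The Riccati computation in Section \ref{sec:dense} is the usual one for Hamiltonian systems, see \cite{O3}.

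\section{Preliminaries}\label{sec:preli}

All our spaces are proper and geodesic, their reference measures have full support, and $1<N<\infty$. We refer to \cite{V} for background.

\subsection{Geodesics and optimal mass transportation}
Geodesics are minimizing and are parametrized with constant speed on $[0,1]$. They form the space $\geo(X)$. We write $\gopt(\mu_0,\mu_1)$ for the set of probability measures on $\geo(X)$ whose endpoints give an optimal coupling of $\mu_0$ and $\mu_1$ for the cost $\sfd^2$.

If $X$ is compact, Kantorovich duality gives Lipschitz functions $\varphi,\varphi^c$ with $\varphi(x)+\varphi^c(y)\le\frac12\sfd^2(x,y)$ such that every element of $\gopt(\mu_0,\mu_1)$ is concentrated on
\begin{equation}\label{eq:Gamma}
\Gamma=\big\{\gamma\in\geo(X)\,:\,\varphi(\gamma_0)+\varphi^c(\gamma_1)=\tfrac12\sfd^2(\gamma_0,\gamma_1)\big\}.
\end{equation}

\subsection{Ricci curvature lower bounds}\label{sec:cd}
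We use $CD(K,N)$ in the sense of \cite{S}, where the following two facts are proved. The condition is stable under measured Gromov--Hausdorff convergence of compact spaces, and for finite measures it implies $CD(K,\infty)$. In particular, a compact $CD(K,N)$-space is a strong $CD(K,N)$-space as soon as $\gopt(\mu_0,\mu_1)$ is a singleton whenever $\mu_0\ll\mm$. All our examples have this uniqueness property.

Since $CD(K,N)$ implies the measure contraction property \cite{R}, the following is a special case of \cite[Theorem 1.1]{CM1}.

\begin{theorem}[Cavalletti and Mondino]\label{thm:CM}
Let $(X,\sfd,\mm)$ be an essentially non-branching $CD(K,N)$-space, and let $\mu_0\ll\mm$ and $\mu_1$ be probability measures with finite second moments. Then $\gopt(\mu_0,\mu_1)$ has exactly one element. It is induced by a map, and its marginals at times $t<1$ are absolutely continuous.
\end{theorem}

\subsection{Smooth Finsler manifolds}\label{sec:finsler}
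By a smooth Finsler metric on an $n$-manifold we mean a family of norms $F$ such that $F^2$ is smooth and fibrewise strongly convex outside the zero section. Let $F^*$ be the dual norm, let $H=\frac12(F^*)^2$, and let $\mm$ be a smooth positive measure. At points where $du\neq0$ put $\nabla u=H_p(du)$, $\Delta u=\dv_\mm\nabla u$ and
\[
\Gamma_2(u)=\dv_\mm\big(H_{pp}(du)\,d(H(du))\big)-d(\Delta u)(\nabla u).
\]
The Bochner formula of \cite{OS} states that
\begin{equation}\label{eq:bochner}
\Gamma_2(u)=\Ric_\infty(\nabla u)+\|\nabla^2u\|^2,\qquad \Delta u=\tr\nabla^2u-\psi(\nabla u).
\end{equation}
Here $\psi$ is the $S$-curvature of $\mm$. The endomorphism $\nabla^2u$ is symmetric for the inner product $H_{pp}(du)^{-1}$, and its norm is the corresponding Hilbert--Schmidt norm. For fixed $du(x)$, the second derivatives of $u$ at $x$ correspond bijectively to the symmetric endomorphisms $\nabla^2u(x)$.

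One sets $\Ric_N=\Ric_\infty-\psi^2/(N-n)$ for $N>n$, and $\Ric_n=\Ric_\infty$ when $\psi=0$. By \cite[Theorem 1.2]{O1}, a complete smooth Finsler manifold with $\Ric_N\ge KF^2$ is a $CD(K,N)$-space. The proof uses the curvature bound only along the geodesics of the transport. It therefore applies also to a compact domain on which the bound holds and which contains all geodesics between its points.

We read off two consequences of \eqref{eq:bochner}.
\begin{itemize}
\item[(F1)] $\Ric_\infty(v)$ is the minimum of $\Gamma_2(u)(x)$ over all $u$ with $\nabla u(x)=v$. At a minimizer, $\Delta u(x)=-\psi(v)$.
\item[(F2)] Let $N>n$. If $-d(\Delta u)(\nabla u)\ge K+(\Delta u)^2/(N-1)$ at $x$ for all local solutions of $F^*(du)=1$, then $\Ric_N\ge KF^2$ at $x$.
\end{itemize}
For (F2), let $v$ be a unit vector. Apply the assumption to the signed distance from a hypersurface normal to $v$, chosen so that $\nabla^2u(x)$ is $-\psi(v)/(N-n)$ times the identity on its tangent space.

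\section{Proof of Theorems \ref{thm:main} and \ref{thm:norm}}\label{sec:group}

Geodesics of a normed space branch when their momentum is a point where the dual norm is not differentiable. Such a momentum is the differential of a linear function, so an entire optimal transport can use it. We will instead place the singularities of the dual norm at left-invariant one-forms which are \emph{not closed}. Single geodesics can still follow these forms, but the differential of a Kantorovich potential avoids them almost everywhere.

The difficulty lies in the curvature bound. The Hessian of the dual norm is unbounded near the singular momenta, and it rotates along geodesics. We overcome this by smoothing the singularity at a scale equal to the square of the distance from it.

Let $G$ be a compact connected Lie group with its Haar measure. We identify its Lie algebra $\fg$ with $\fg^*$ by an $\Ad$-invariant inner product, and we identify vectors and covectors on $G$ with elements of $\fg$ by left translation. Let $T$ be a maximal torus with Lie algebra $\ft$, let $\fp=\ft^\perp$, and let $\fz\subset\ft$ be the centre of $\fg$. Recall that $[\ft,\fp]\subset\fp$. We write $p=\lambda+P$ and $q=q_\ft+q_\fp$ for the decompositions in $\ft\oplus\fp$. Norms of matrices are Hilbert--Schmidt norms.

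We begin with a curvature formula.

\begin{lemma}\label{lma:ricci}
Let $H\colon\fg\to\R$ define a smooth left-invariant Finsler metric, and suppose that $H(p)$ depends only on $\lambda$ and $|P|$. Fix $p\ne0$ and write
\[
\xi=\nabla H(p)=ap+\tau\quad(a\in\R,\ \tau\in\ft),\qquad B=\nabla^2H(p),\qquad J=\ad_p.
\]
Then $\psi(\xi)=0$ and
\begin{equation}\label{eq:ricci}
\Ric_n(\xi)=\tfrac14|B^{1/2}JB^{1/2}|^2-\tfrac14|Z|^2,\qquad\text{where } Z=aB^{-1/2}[J,B]B^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a smooth function, and regard $p=du$ and $\xi=\nabla H(p)$ as $\fg$-valued functions. Let $X_e$ be the left-invariant vector field given by $e\in\fg$. These fields have zero divergence. Define the matrix $M$ by $Me=X_ep$. Since
\[
\la Me,e'\ra-\la Me',e\ra=\la p,[e,e']\ra=\la Je,e'\ra,
\]
we have $M=W+\frac12J$ with $W$ symmetric. At a given point $W$ can be prescribed freely. Put $S=B^{1/2}WB^{1/2}$. Then $\Delta u=\tr(BM)=\tr S$.

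The differential of $H(du)$ is $M^T\xi=M\xi-V$ with $V=[p,\xi]$. Hence
\[
\Gamma_2(u)=\dv(X_\xi\xi)-X_\xi(\dv\xi)-\dv(BV).
\]
Commuting two derivatives gives
\[
\dv(X_\xi\xi)-X_\xi(\dv\xi)=\tr(BMBM)-\tr(BM\ad_\xi).
\]
The field $BV$ is a function of $p$. By the symmetry of the third derivatives of $H$, its derivative with respect to $p$ is $\partial_VB-B\ad_\xi+BJB$. Therefore
\[
\Gamma_2(u)=\tr(BM^TBM)-\tr\big((\partial_VB+[\ad_\xi,B])M\big).
\]
Differentiating the identity $B(\Ad_tp)=\Ad_tB(p)\Ad_t^{-1}$ in $t\in T$ gives $\partial_{[\tau,p]}B=[\ad_\tau,B]$. Since $V=-[\tau,p]$, we get $\partial_VB+[\ad_\xi,B]=a[J,B]$, which is a symmetric matrix. Thus
\[
\Gamma_2(u)=|S|^2+\tfrac14|B^{1/2}JB^{1/2}|^2-\tr(ZS).
\]
The minimum is attained at $S=Z/2$, where $\Delta u=\frac12\tr Z=0$. The claim follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:norm}]
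Fix a norm $h$ on $\ft$ such that
\begin{equation}\label{eq:centre}
h\text{ is differentiable at every point of }\fz\setminus\{0\}.
\end{equation}
In Step 1 we extend $h$ to a dual norm on $\fg$, and in Step 2 we prove the curvature bound. Step 3 gives a variant which is close to the Riemannian metric. In Step 4 we determine all geodesics. Step 5 shows that optimal transports do not branch, and in Step 6 we choose $h$. The constants $C$ depend only on $G$, its inner product and $h$.

\medskip
\textbf{Step 1: Constructing the metric.}\\
Let $\omega$ be a smooth even probability density on $\ft$ with compact support, and set
\[
h_\sigma(\lambda)=\int_\ft h(\lambda+\sigma y)\,\omega(y)\,dy.
\]
This function is convex in $(\sigma,\lambda)$ and even in $\sigma$. Hence it is non-decreasing in $\sigma\ge0$, and $h_\sigma\ge h_0=h$. For $\sigma>0$ it is smooth. Its first derivatives in $(\sigma,\lambda)$ are mollifications of $\nabla h$ at scale $\sigma$, so they are bounded by $C$, and its second derivatives are bounded by $C/\sigma$.

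Choose $c>0$ with $16c|\lambda|^2\le1$ on $\{h\le2\}$. For small $\varepsilon\ge0$ define
\[
\Phi_\varepsilon(p)=h_\sigma(\lambda)+\sigma(1+c|\lambda|^2),\qquad\text{where }\sigma=|P|^2+\varepsilon.
\]
The first term is convex in $p$. On $\{h(\lambda)\le2\}$ the Hessian of the second term in the direction $q$ is
\[
2(1+c|\lambda|^2)|q_\fp|^2+8c\la P,q_\fp\ra\la\lambda,q_\ft\ra+2c\sigma|q_\ft|^2\ \ge\ |q_\fp|^2+c\sigma|q_\ft|^2.
\]
So $\{\Phi_\varepsilon\le1\}$ is the unit ball of a norm $F^*_\varepsilon$. At the points of this ball where $\sigma>0$ we have
\begin{equation}\label{eq:hess}
|q_\fp|^2+c\sigma|q_\ft|^2\le\nabla^2\Phi_\varepsilon(q,q)\le C\big(|q_\fp|^2+\sigma^{-1}|q_\ft|^2\big).
\end{equation}
For the upper bound we used $|d\sigma(q)|\le2\sqrt\sigma\,|q_\fp|$.

Let $H_\varepsilon=\frac12(F_\varepsilon^*)^2$. For $\varepsilon>0$ it defines a smooth left-invariant Finsler metric. As $\varepsilon\to0$ the norms converge to $F_0^*$, and so the distances converge uniformly to the distance defined by $H_0$.

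\medskip
\textbf{Step 2: Bounding the curvature uniformly.}\\
Let $\varepsilon>0$ be so small that $\Phi_\varepsilon(0)\le\frac12$. We use the notation of Lemma \ref{lma:ricci} for $H_\varepsilon$ and write $|q|_B^2=\la Bq,q\ra$. We claim that
\begin{equation}\label{eq:key}
0<a\le C\qquad\text{and}\qquad|Jq|_B\le C|p|\min\{|q|,|q|_B\}\quad\text{for all }q\in\fg.
\end{equation}

By homogeneity we may assume that $\Phi_\varepsilon(p)=1$. By convexity $\kappa=\la\nabla\Phi_\varepsilon(p),p\ra$ lies in $[\frac12,C]$. We have $\xi=\nabla\Phi_\varepsilon(p)/\kappa$, so we may take $a=2(\partial_\sigma h_\sigma+1+c|\lambda|^2)/\kappa$. This gives the bounds on $a$.

The Hessian of half the square of a norm is determined by the second fundamental form of the unit sphere:
\begin{equation}\label{eq:B}
|q|_B^2=\la\xi,q\ra^2+\kappa^{-1}\nabla^2\Phi_\varepsilon(q',q'),\qquad q'=q-\la\xi,q\ra p.
\end{equation}
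Put $|q|_\sigma^2=|q_\fp|^2+\sigma|q_\ft|^2$. Then \eqref{eq:B} and the lower bound in \eqref{eq:hess} give $|q|_\sigma\le C|q|_B$. Clearly also $|q|_\sigma\le|q|$.

Now let $r=Jq=[\lambda,q_\fp]+[P,q_\ft]+[P,q_\fp]$. The first two terms belong to $\fp$, and $|P|\le\sqrt\sigma$. Since moreover $\xi_\fp=aP$, we obtain
\[
|r_\fp|\le C|q|_\sigma,\qquad|r_\ft|+|\la\xi,r\ra|\le C\sqrt\sigma\,|q|_\sigma.
\]
By \eqref{eq:B} and the upper bound in \eqref{eq:hess} it follows that $|r|_B\le C|q|_\sigma$. This proves \eqref{eq:key}.

Because $\la[J,B]q,q\ra=-2\la BJq,q\ra$, the estimate \eqref{eq:key} gives $|Z|\le C|p|$. By \eqref{eq:ricci} we have $\Ric_n\ge-CF_\varepsilon^2$, with $C$ independent of $\varepsilon$. By stability, $H_0$ defines a $CD(-C,n)$-space.

\medskip
\textbf{Step 3: Moving close to the Riemannian metric.}\\
For $\eta\in(0,1)$ consider $\tilde H_\varepsilon=\frac12|p|^2+\eta H_\varepsilon$. For $\varepsilon>0$ we have $\tilde B=I+\eta B$ and $\tilde a=1+\eta a$. By \eqref{eq:key},
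\[
|\la[J,\tilde B]q,q\ra|\le C\eta|p|\,|q|\,|q|_B\le C\sqrt\eta\,|p|\,\la\tilde Bq,q\ra,
\]
and so $|\tilde Z|^2\le C\eta|p|^2$. Since $\tilde B\ge I$, the first term in \eqref{eq:ricci} is at least $\frac14|J|^2$. This equals $\Ric_g(p,p)$, where $g$ is the bi-invariant metric given by the inner product.

We let $\varepsilon\to0$ and conclude as follows. If $\Ric_g\ge K$, then the distance defined by $\tilde H_0$ is $(1+C\eta)$-bi-Lipschitz to $\sfd_g$ and satisfies $CD(K-C(1+|K|)\eta,n)$.

\medskip
\textbf{Step 4: Finding all geodesics.}\\
From now on $H$ denotes either $H_0$ or $\tilde H_0$, and $F$ and $\sfd$ are the corresponding norm and distance. Let $k$ be the restriction of $F^*$ to $\ft$. Thus $k=h$ in the first case and $k^2=|\cdot|^2+\eta h^2$ in the second. In both cases the following hold.
\begin{enumerate}
\item[(i)] If $P\ne0$, then $H$ is smooth near $p$ and $\nabla H(p)=ap+\tau$. Here $a\in(0,C]$ and $\tau\in\ft$ depend only on $\lambda$ and $|P|$.
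\item[(ii)] If $P=0$, then the subdifferential of $H$ at $p$ is $\partial(\frac12k^2)(\lambda)\subset\ft$.
\item[(iii)] Let $\|\cdot\|$ be the norm on $\ft$ dual to $k$. Then $F=\|\cdot\|$ on $\ft$, and $F(\tau+Y)^2\le\|\tau\|^2+|Y|^2$ for all $\tau\in\ft$ and $Y\in\fp$.
\end{enumerate}
Indeed, (i) is seen as in Step 2, and (ii) holds because $\Phi_0(\lambda+P)=h(\lambda)+O(|P|^2)$. On the unit sphere of $F_0^*$ we have $1\ge h(\lambda)+|P|^2\ge h(\lambda)^2+|P|^2$. Hence $2H(p)\ge k(\lambda)^2+|P|^2$, with equality on $\ft$, and (iii) follows by duality.

We apply the Pontryagin maximum principle \cite{AS} to the system $\dot\gamma=\gamma\cdot v$ with running cost $\frac12F(v)^2$. The principle requires no differentiability in the control $v$. There are no abnormal extremals, because all velocities are allowed. So for every geodesic there is a Lipschitz curve $p(t)$ in $\fg$ with
\begin{equation}\label{eq:euler}
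\dot p=[p,v],\qquad v\in\partial H(p)\qquad\text{for almost every }t.
\end{equation}
Where $P\ne0$, (i) gives $\dot p=[P,\tau]$, so $\lambda$ and $|P|$ are constant there. Consequently there are two kinds of geodesics.
\begin{itemize}
\item If $P(0)\ne0$, then $\gamma_t=\gamma_0\exp(tap(0))\exp(t\tau)$. This geodesic is determined by $\gamma_0$ and $p(0)$, and its length is $F^*(p(0))$.
\item If $P(0)=0$, then by (ii) the momentum $p=\lambda$ is constant and $\gamma_t=\gamma_0\exp w(t)$, where $w(t)\in\ft$ and $\dot w\in\partial(\frac12k^2)(\lambda)$. We call these geodesics \emph{vertical}.
\end{itemize}

A geodesic of the first kind ends in $\gamma_0T$ only if $\exp(ap(0))\in T$. For short geodesics this is impossible, since $ap(0)$ is small and does not lie in $\ft$. So short geodesics between points of a coset $xT$ stay in that coset. By (iii), the map $\tau\mapsto x\exp\tau$ is therefore an isometric embedding of a small ball of $(\ft,\|\cdot\|)$, for every $x\in G$.

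\medskip
\textbf{Step 5: Optimal transports avoid the singular momenta.}\\
Let $\mu_0$ be absolutely continuous, let $\mu_1$ be arbitrary, and let $\varphi$ and $\Gamma$ be as in \eqref{eq:Gamma}. Suppose that $\gamma\in\Gamma$ and that $\varphi$ is differentiable at $x=\gamma_0$. There is a $C^1$ function $\chi\le\varphi$ with $\chi(x)=\varphi(x)$. The geodesic $\gamma$ minimizes $\frac12\int_0^1F(v)^2\,dt-\chi(\gamma_0)$ among all curves ending at $\gamma_1$. By the transversality condition of the maximum principle, \eqref{eq:euler} holds with
\[
p(0)=-d\varphi(x)=:\lambda(x)+P(x).
\]

Let $A$ be the set of starting points of geodesics in $\Gamma$ at which $\varphi$ is differentiable and $P(x)=0$. We claim that
\begin{equation}\label{eq:central}
\lambda(x)\in\fz\qquad\text{for almost every }x\in A.
\end{equation}
Such a statement is false for general $C^1$ functions, by Alberti's theorem \cite{A}. As for characteristic sets in the Heisenberg group \cite{B}, one needs second-order information. Ours is the estimate
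\begin{equation}\label{eq:second}
\varphi(x\exp Y)\le\varphi(x)+\tfrac12|Y|^2\qquad\text{for all }x\in A,\ Y\in\fp.
\end{equation}
To prove it, take $\gamma\in\Gamma$ starting at $x$. It is vertical, say $\gamma_t=x\exp w(t)$. The curve $x\exp((1-t)Y)\exp w(t)$ joins $x\exp Y$ to $\gamma_1$ and has velocity $\dot w-\Ad_{\exp(-w)}Y$. So (iii) gives $\sfd^2(x\exp Y,\gamma_1)\le\sfd^2(x,\gamma_1)+|Y|^2$, and \eqref{eq:second} follows.

Fix unit vectors $Y_1,Y_2\in\fp$ and an integer $l\ge1$. We write
\[
\exp(rY_1)\exp(rY_2)\exp(-rY_1)\exp(-rY_2)=\exp\big(r^2[Y_1,Y_2]+O(r^3)\big)
\]
as a product of $4l$ factors of the form $\exp(\pm rY_i/l)$. Let $g_0(r),\dots,g_{4l}(r)$ be the partial products, and let $A_r$ be the set of $x\in A$ with $xg_j(r)\in A$ for all $j$. Translations are continuous in $L^1(G)$, so the measure of $A\setminus A_r$ tends to zero with $r$. Hence almost every $x\in A$ belongs to $A_r$ for a sequence of radii $r\to0$. For these radii, $4l$ applications of \eqref{eq:second} give
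\[
\varphi(xg_{4l}(r))-\varphi(x)\le 2r^2/l.
\]
Thus $-\la\lambda(x),[Y_1,Y_2]\ra\le2/l$. We let $l\to\infty$ and let $(Y_1,Y_2)$ run through all ordered pairs from a basis of $\fp$. For almost every $x\in A$ we find that $[\lambda(x),\fp]$ is orthogonal to $\fp$. It is also contained in $\fp$, so it is zero. This proves \eqref{eq:central}.

By \eqref{eq:centre}, the set $\partial(\frac12k^2)(\lambda)$ is a singleton when $\lambda\in\fz$. Together with Step 4 this shows that almost every point of $G$ is the starting point of at most one geodesic in $\Gamma$. So $\gopt(\mu_0,\mu_1)$ is a singleton. By Section \ref{sec:cd}, the spaces of Steps 2 and 3 are strong $CD$-spaces. Their Hausdorff measure $\mathscr H^n$ is left-invariant, and hence a multiple of the Haar measure.

\medskip
\textbf{Step 6: Choosing the norm on the torus.}\\
For Theorem \ref{thm:norm} we have $\fz=\{0\}$ and $\dim\ft=m$. We identify $\ft$ with $E$, let $h$ be the dual norm and take $H=H_0$. The isometric balls were found in Step 4.

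For Theorem \ref{thm:main}, since $G$ is non-abelian, there is a line $L\subset\ft$ through the origin with $L\cap\fz=\{0\}$. We take $h(\lambda)=|\lambda|+\operatorname{dist}(\lambda,L)$ and $H=\tilde H_0$ with $\eta$ small. Then \eqref{eq:centre} holds. Since $\dim\ft\ge2$, the norm $k$ is not differentiable at the points of $L$. So there are distinct unit vectors $v,v'$ of $(\ft,\|\cdot\|)$ with $\|v+v'\|=2$. Let $x\in G$. By Step 4 the curve $x\exp(tv)$ is minimizing for small $|t|$, and it remains so if we replace it by $x\exp(tv')$ for $t\ge0$. Hence $x$ is a branching point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tangent}]
Apply Theorem \ref{thm:main} to the product of two unit spheres $S^3$, with $K=2$ and $\epsilon=1$. Every tangent cone is the normed space $(\fg,F)$ with a multiple of the Lebesgue measure.

Let $v,v'$ be as in Step 6. The translation of a ball by $2v+v'$ is an optimal transport. We move each point by $v$, and afterwards with equal probabilities either by $v$ and then $v'$, or by $v'$ and then $v$. This optimal geodesic plan is not concentrated on a non-branching set.
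\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

We start from the Euclidean metric and add a crease to the dual unit sphere along one orbit of the geodesic flow, taken modulo vertical translations. As before, the crease is smoothed at a scale equal to the square of the distance from the orbit. The perturbation is built from conserved quantities, and therefore it costs almost no curvature. We repeat it along a dense sequence of orbits.

Write $x=(z,s)\in\R^2\times\R$ for points and $p=(\zeta,\lambda)$ for covectors. On $U=\{|z|\le4,\ |p|\le2\}$ we consider functions
\[
\Phi(z,\zeta,\lambda)=\tfrac12|p|^2+R(z,\zeta,\lambda)
\]
which are even in $p$ and do not depend on $s$. The dual unit ball at $x$ will be $\{\Phi(z,\cdot)\le\frac12\}$. An \emph{orbit} is a maximal solution in $U$ of
\begin{equation}\label{eq:reduced}
\dot z=\Phi_\zeta,\qquad\dot\zeta=-\Phi_z,\qquad\dot\lambda=0.
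\end{equation}
A dot denotes the derivative along orbits, $D$ denotes the derivative in $(z,\zeta)$, and $\Lambda=\Phi_{\lambda\lambda}$. We call $\Phi$ \emph{$\delta$-admissible} on a set if it is smooth there and satisfies
\begin{gather}
|R|+|DR|+|D^2R|+|R_\lambda|\le\delta|\zeta|^2,\label{eq:a}\\
\Lambda\ge1-\delta,\qquad|D\Phi_\lambda|+|(D\Phi_\lambda)^{\textstyle\cdot}|\le\delta\sqrt\Lambda,\qquad|\dot\Lambda|\le\delta\Lambda,\label{eq:b}\\
|(D^2\Phi)^{\textstyle\cdot}|+|\dot\Phi_\lambda|+|\ddot\Phi_\lambda|\le\delta.\label{eq:c}
\end{gather}
There is no upper bound on $\Lambda$, and this leaves room for creases.

\begin{lemma}\label{lma:admissible}
For every $N>3$ there are $b,\delta>0$ with the following property. Let $\Phi$ be $\delta$-admissible on $U$, let $\sfd$ be the length distance which it defines on $\BB$, and let $\mm=e^{-b|x|^2/2}\mathscr L^3$. Then:
\begin{enumerate}
\item[(1)] $(\BB,\sfd,\mm)$ is a $CD(b/4,N)$-space. Its non-constant geodesics are reparametrized trajectories of the Hamiltonian $\Phi$ on the level $\frac12$.
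\item[(2)] If $x_0\in\BB$ and $\Phi(z_0,p_0)=\frac12$, there is a solution $u=\lambda_0s+\phi(z)$ of $\Phi(z,du)=\frac12$ on $\{|z|\le\frac54\}$ with $du(x_0)=p_0$. Its Hessian is bounded by an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $C$ denotes absolute constants, and $b$ and $\delta$ are small. Let $B=\Phi_{pp}$ and $B_0=\operatorname{diag}(1,1,\Lambda)$. By \eqref{eq:a} and \eqref{eq:b},
\begin{equation}\label{eq:B0}
(1-C\delta)B_0\le B\le(1+C\delta)B_0.
\end{equation}
So $\Phi$ defines a smooth Finsler metric, which is within a factor $1+C\delta$ of the Euclidean one. Its geodesics are reparametrized trajectories on the level $\frac12$. On this level put $Y=\Phi_p$ and $\kappa=\la p,Y\ra$. We have $\dot\Phi_\zeta=\Phi_{\zeta z}\Phi_\zeta-\Phi_{\zeta\zeta}\Phi_z$ and $\dot\Phi_z=\Phi_{zz}\Phi_\zeta-\Phi_{z\zeta}\Phi_z$. With \eqref{eq:a} and \eqref{eq:c} this gives
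\begin{equation}\label{eq:Y}
\big||Y|-1\big|+|\dot Y|+|\ddot Y|+|\kappa-1|+|\dot\kappa|+|\ddot\kappa|\le C\delta.
\end{equation}

We extend the metric to $\R^3$ by interpolating $(F^*)^2$ with $|p|^2$ on $\{3\le|z|\le4\}$. A geodesic between two points of $\BB$ is too short to leave $\{|x|\le3\}$. In that region $|x|^2$ is convex along trajectories, by \eqref{eq:Y}. So the geodesic stays in $\BB$, and for (1) it remains to verify (F2) on $\BB$.

Let $u$ be a local solution of $\Phi(z,du)=\frac12$, with Euclidean Hessian $W$. Put $A=(\Phi_{p_ix_j})_{ij}$ and $Q=\Phi_{xx}$. Differentiating the equation gives
\[
WY=-\Phi_x,\qquad\dot W+WBW+WA+A^TW+Q=0.
\]
Let $S=B^{1/2}WB^{1/2}$. The Euclidean divergence of $Y$ is $\theta=\tr S+\tr A$, and
\[
-\dot\theta=|S|^2-\tr(ZS)+\tr(BQ)-\tr\dot A,\qquad Z=B^{-1/2}(\dot B-AB-BA^T)B^{-1/2}.
\]
Since $\Phi$ does not depend on $s$, the last column of $A$ vanishes and $\tr(BQ)=\tr(\Phi_{\zeta\zeta}\Phi_{zz})$. By admissibility, the quantities
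\[
B_0^{-1/2}\dot BB_0^{-1/2},\qquad B_0^{-1/2}AB_0^{1/2},\qquad\tr(BQ),\qquad\tr A,\qquad\tr\dot A
\]
are all $O(\delta)$. By \eqref{eq:B0}, so is $Z$.

Next, $|\la WY,Y\ra|=|\la\Phi_z,\Phi_\zeta\ra|\le C\delta|\zeta|^2\le C\delta\la B^{-1}Y,Y\ra$. So the diagonal entry of $S$ in the direction $B^{-1/2}Y$ is $O(\delta)$, and hence $|\theta|\le\sqrt2\,|S|+C\delta$. We conclude that
\begin{equation}\label{eq:riccati}
-\dot\theta\ge(\tfrac12-C\delta)\theta^2-C\delta.
\end{equation}

The Finsler gradient of $u$ is $Y/\kappa$. Put $V=\frac b2|x|^2+\log\kappa$ and $\vartheta=\theta-\dot V$. Then $\Delta u=\vartheta/\kappa$ and
\[
-\kappa^2\,d(\Delta u)(\nabla u)=-\dot\theta+\ddot V+\vartheta\dot\kappa/\kappa.
\]
By \eqref{eq:Y} we have $|\dot V|\le C(b+\delta)$ and $\ddot V\ge b-C\delta$. Since $\frac1{N-1}<\frac12$, Young's inequality and \eqref{eq:riccati} show that the right-hand side is at least
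\[
\frac{\vartheta^2}{N-1}+b-C_N(b^2+\delta).
\]
We choose first $b$ and then $\delta$ so that $C_N(b^2+\delta)\le b/2$. Since $\kappa^2\le2$, (F2) holds with $K=b/4$.

For (2), let $r=(1-\lambda_0^2)^{1/2}$. By \eqref{eq:a} we have $|\zeta_0|=(1+O(\delta))r$. If $r=0$, take $u=\lambda_0s$. Otherwise consider the Hamiltonian $\frac12|\zeta|^2+r^{-2}R(z,r\zeta,\lambda_0)$ on $\{|\zeta|\le\frac32\}$. By \eqref{eq:a} it is $C\delta$-close in $C^2$ to $\frac12|\zeta|^2$. We solve its Hamilton--Jacobi equation on the level $\frac12$ by characteristics, with zero data on the line through $z_0$ orthogonal to $\zeta_0$. On the parameter disc of radius $\frac52$ the characteristic map is $C\delta$-close in $C^1$ to an isometry. So the solution exists on $\{|z|\le\frac54\}$ and has bounded Hessian. We let $\phi$ be $r$ times this solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
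Fix $b$ and $\delta$ as in Lemma \ref{lma:admissible}. By scaling it suffices to treat $K=b/4$. In Step 1 we add one crease, and in Step 2 countably many. In Step 3 we determine the geodesics of the limit space. Step 4 shows that it is essentially non-branching, and Step 5 that its branching geodesics are dense.

\medskip
\textbf{Step 1: Adding one crease.}\\
Suppose that $\Phi$ is $\delta'$-admissible, with $\delta'<\delta$, outside a compact set $\Sigma$ which is a union of orbits and is invariant under $p\mapsto-p$. Let $O$ be an orbit disjoint from $\Sigma$, through a point with $\Phi=\frac12$, $|z|\le1$, $\zeta\ne0$ and $\lambda=\lambda_0$. By \eqref{eq:a} its projection to the $z$-plane is close to a straight chord, and it leaves $\{|z|\le4\}$ transversally at both ends.

Take a local section transversal to $O$, and assign to each nearby orbit the coordinates of its intersection with this section. This gives a smooth function $y(z,\zeta,\lambda)\in\R^3$ near $O$ which is constant along orbits and satisfies $O=\{y=0,\ \lambda=\lambda_0\}$. Put
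\[
\sigma=|y|^2,\qquad\mu=\lambda-\lambda_0,\qquad\rho=\sqrt{\sigma^2+\mu^2}.
\]
For small $\rho_0$ the tube $\{\rho\le\rho_0\}$ is compact and is disjoint from $\Sigma$, from $\{\zeta=0\}$ and from its own mirror image under $p\mapsto-p$.

Let $\beta$ be a smooth cut-off function which equals $1$ near $0$ and is supported in $[0,\rho_0)$. Let $n_1$ be a smooth even convex function with $n_1(t)=|t|$ for $|t|\ge1$. Put $n_\varepsilon(t)=\varepsilon n_1(t/\varepsilon)$ and $n_0(t)=|t|$. For small $\varepsilon\ge0$ define on the tube
\[
\chi^\varepsilon=f(\sigma,\mu)=\beta(\rho)\,n_\varepsilon(\rho).
\]
We extend $\chi^\varepsilon$ evenly to the mirror image of the tube, and by zero elsewhere.

We claim that for small $\eta>0$ the function $\tilde\Phi=\Phi+\eta\chi^\varepsilon$ is $(\delta'+C\sqrt\eta)$-admissible outside $\Sigma$. When $\varepsilon=0$ we also exclude $O$ and its mirror image. Here the constants depend on $\Phi$ and on the tube, but not on $\varepsilon$ or $\eta$.

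It suffices to work in the tube. We have $|\nabla f|\le C$ and $|\nabla^2f|\le C/\rho$. Since $f$ is convex near the origin, we also have $\nabla^2f\ge-C_0I$. Put $\ell=f_{\mu\mu}+C_0+1\ge1$. Then
\begin{equation}\label{eq:f}
\sigma|f_{\sigma\sigma}|\le C,\qquad\sigma f_{\sigma\mu}^2\le\sigma(f_{\sigma\sigma}+C_0)(f_{\mu\mu}+C_0)\le C\ell.
\end{equation}
The vector field \eqref{eq:reduced} of $\tilde\Phi$ is that of $\Phi$ plus $\eta f_\sigma$ times that of $\sigma$. Both of these preserve $\sigma$ and $\mu$. So \emph{all derivatives of $f$ are constant along the new orbits}. Along these orbits $\dot y=O(\sqrt\sigma)$. Hence every first partial derivative $\partial\sigma=2\la y,\partial y\ra$ satisfies
\begin{equation}\label{eq:sigma}
|\partial\sigma|+|(\partial\sigma)^{\textstyle\cdot}|\le C\sqrt\sigma.
\end{equation}

The function $\chi=\chi^\varepsilon$ and its derivative $D\chi=f_\sigma D\sigma$ are bounded. So is $\chi_\lambda=f_\mu+f_\sigma\sigma_\lambda$, together with its first two derivatives along the new orbits. By \eqref{eq:f} and \eqref{eq:sigma},
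\begin{align*}
D^2\chi&=f_\sigma D^2\sigma+f_{\sigma\sigma}D\sigma\otimes D\sigma=O(1),\\
D\chi_\lambda&=f_{\sigma\mu}D\sigma+f_{\sigma\sigma}\sigma_\lambda D\sigma+f_\sigma D\sigma_\lambda=O(\sqrt\ell),\\
\chi_{\lambda\lambda}-f_{\mu\mu}&=2f_{\sigma\mu}\sigma_\lambda+f_{\sigma\sigma}\sigma_\lambda^2+f_\sigma\sigma_{\lambda\lambda}=O(\sqrt\ell).
\end{align*}
The derivatives of these three expressions along the new orbits satisfy the same bounds. In particular $\tilde\Lambda\ge\Lambda+\frac12\eta\ell-C\eta$, and therefore
\[
\Lambda\le(1+C\eta)\tilde\Lambda,\qquad\eta\sqrt\ell\le C\sqrt\eta\,\sqrt{\tilde\Lambda}.
\]
Finally, $\Phi$ is smooth on the compact tube, and $|\zeta|$ is bounded from below there. So the terms of \eqref{eq:b} and \eqref{eq:c} which come from $\Phi$ change only by $O(\eta)$ when we pass from the old orbits to the new ones. Adding these estimates proves the claim.

\medskip
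\textbf{Step 2: Adding a dense family of creases.}\\
Let $(z_j,e_j)$ be a dense sequence in $\{|z|\le1\}\times S^2$, and let $\Phi_0=\frac12|p|^2$. Given $\Phi_{j-1}$, choose a point on its level $\frac12$ with $|z|\le1$ and $\zeta\ne0$, outside the finitely many orbits used before, and with $(z,p/|p|)$ within distance $1/j$ of $(z_j,e_j)$. Let $\Sigma_j$ be the union of its orbit and of the mirror image of this orbit.

Step 1 gives $\Phi_j=\Phi_{j-1}+\eta_j\chi_j^0$. We take $\eta_j>0$ so small that the admissibility constant increases by at most $2^{-j}\delta$, and so that $\eta_j\chi_j^\varepsilon$ and its Lipschitz constant are at most $2^{-j}$. Let $\Phi=\lim\Phi_j$.

For sufficiently small $\varepsilon_j>0$ the smooth function
\[
\Phi^{(j)}=\tfrac12|p|^2+\sum_{i\le j}\eta_i\chi_i^{\varepsilon_j}
\]
is $\delta$-admissible on all of $U$. Indeed, $\chi_i^\varepsilon$ differs from $\chi_i^0$ only in a neighbourhood of $\Sigma_i$ which shrinks with $\varepsilon$, and the later perturbations vanish near $\Sigma_i$. So near each point $\Phi^{(j)}$ coincides either with $\Phi_j$ or with one of the functions $\Phi_{i-1}+\eta_i\chi_i^{\varepsilon_j}$.

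If $\varepsilon_j\to0$ fast enough, then $\Phi^{(j)}\to\Phi$ and $D\Phi^{(j)}\to D\Phi$ uniformly. Thus $\Phi$ is strictly convex in $p$ by \eqref{eq:B0}. Moreover $D\Phi$ is continuous, and it is Lipschitz in $(z,\zeta)$. So the solutions of \eqref{eq:reduced} are unique and depend continuously on their initial data. The distances $\sfd_j$ defined by $\Phi^{(j)}$ converge uniformly to the distance $\sfd$ defined by $\Phi$. By Lemma \ref{lma:admissible} and stability, $(\BB,\sfd,\mm)$ is a $CD(b/4,N)$-space.

On $\Sigma_j$ we have $\chi_i^0=0$ and $D\chi_i^0=0$ for all $i\ge j$. So $\Sigma_j$ consists of two orbits of $\Phi$ on the level $\frac12$. We call these orbits \emph{singular}. Their union is dense in the part of the level lying over $\{|z|\le1\}$.

The Lipschitz constants of the perturbations are summable, so the one-sided derivatives of $\Phi$ in $\lambda$ can be computed term by term. If we move from a point of $\Sigma_j$ by $\mu$ in the $\lambda$-direction, then $\sigma=O(\mu^2)$ and $\chi_j^0=|\mu|+o(\mu)$. Hence the subdifferential $\partial_\lambda\Phi$ is an interval of length $2\eta_j$ on $\Sigma_j$, and it is a single point outside the singular orbits.

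\medskip
\textbf{Step 3: Finding all geodesics.}\\
By an \emph{extremal} we mean a Lipschitz curve $(z(t),s(t))$ together with a solution of \eqref{eq:reduced} on the level $\frac12$ such that $\dot s\in\partial_\lambda\Phi$ almost everywhere. We claim that the non-constant geodesics of $(\BB,\sfd)$ are exactly the reparametrized extremals contained in $\BB$.

For each $j$ take a solution $u_j$ for $\Phi^{(j)}$ as in Lemma \ref{lma:admissible}(2), normalized by $u_j(0)=0$. A subsequence converges in $C^1$ to a $C^{1,1}$ solution $u=\lambda s+\phi(z)$ of $\Phi(z,du)=\frac12$. The graph of $du$ is invariant under \eqref{eq:reduced}. The length of a curve is at least the increment of $u$ along it. Equality holds exactly when the velocity is almost everywhere a non-negative multiple of an element of
\[
\partial_p\Phi(z,du)=\{\Phi_\zeta\}\times\partial_\lambda\Phi,
\]
that is, when the curve is a reparametrized extremal with momentum $du$.

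Given an extremal, we choose the $u_j$ so that $du$ equals its momentum at the initial point. This shows that it is minimizing. Conversely, given $x\ne x'$, we choose $u_j$ using the initial momentum of a $\sfd_j$-geodesic from $x$ to $x'$. Then $u(x')-u(x)=\sfd(x,x')$, so every geodesic from $x$ to $x'$ is a reparametrized extremal.

\medskip
\textbf{Step 4: The space is essentially non-branching.}\\
Let $\mathcal S$ be the set of points $(z,s)\in\BB$ for which $z$ lies on the projection of a singular orbit. It is contained in a countable union of surfaces, so $\mm(\mathcal S)=0$.

Suppose that two non-constant geodesics start outside $\mathcal S$ and agree on an initial interval. Since the dual unit balls are strictly convex, the velocity determines the momentum. So the two geodesics have the same orbit. This orbit is not singular, and hence $\dot s=\Phi_\lambda$ is determined along it. The geodesics also have the same length, so they coincide.

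Thus the geodesics starting outside $\mathcal S$ form a non-branching set, and the space is essentially non-branching. By Theorem \ref{thm:CM} and Section \ref{sec:cd} it is a strong $CD(b/4,N)$-space.

\medskip
\textbf{Step 5: Branching geodesics are dense.}\\
Let $\gamma$ be an extremal in the interior of $\BB$. Suppose first that its orbit is singular. From a time shortly before its end, we continue it once with $\dot s=\max\partial_\lambda\Phi$ and once with $\dot s=\min\partial_\lambda\Phi$, in each case up to the original length. Both curves stay in $\BB$, so they are geodesics by Step 3. They separate immediately, so at least one of them differs from $\gamma$. Hence $\gamma$ is branching.

If the orbit of $\gamma$ is not singular, take extremals on the same time interval with singular orbits, whose initial points and momenta converge to those of $\gamma$. The orbits converge uniformly. The subdifferential $\partial_\lambda\Phi$ is bounded and upper semicontinuous, and it is a single point along $\gamma$. So the functions $\dot s$ converge in $L^1$. These extremals therefore eventually lie in the interior of $\BB$ and converge uniformly to $\gamma$. The same is true after reparametrization with constant speed, because the lengths of their initial segments converge too.

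Finally, constant geodesics are limits of non-constant ones.
\end{proof}

\section{Proof of Proposition \ref{prop:surface}}

On a surface the two branches of a geodesic enclose an open sector, and the whole sector is reached through the branching point. We show that this contradicts Theorem \ref{thm:CM}, which applies because the space is essentially non-branching by \cite{RS}.

Suppose that $\gamma^1$ and $\gamma^2$ branch at time $t$, at a point with a neighbourhood homeomorphic to $\R^2$. Choose $t_1>t$ close to $t$ with $\gamma^1_{t_1}\ne\gamma^2_{t_1}$, and let $t_0<t_1$ be the last earlier time at which the geodesics agree. We may replace $\gamma^2$ by $\gamma^1$ on $[0,t_0]$. We then obtain three short arcs $I_0,I_1,I_2$ in the planar neighbourhood which meet only at $o=\gamma^1_{t_0}$, and such that $I_0\cup I_1$ and $I_0\cup I_2$ are minimizing.

By the Schoenflies theorem, $o$ has a neighbourhood $\mathcal D$ homeomorphic to a disc in which these arcs are three radii. Let $\Omega\subset\mathcal D$ be the open sector between $I_1$ and $I_2$ which does not meet $I_0$. Choose $x\in I_0\setminus\{o\}$ close to $o$ and $r>0$ small, so that all geodesics from $x$ to $B(o,r)$ stay in $\mathcal D$. A geodesic from $x$ to $y\in\Omega\cap B(o,r)$ meets $I_1\cup I_2$ at some point $y'$. Hence
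\[
\sfd(x,y)=\sfd(x,o)+\sfd(o,y')+\sfd(y',y)\ge\sfd(x,o)+\sfd(o,y).
\]
So the normalized restriction of $\mm$ to $\Omega\cap B(o,r)$ can be transported optimally to $\delta_x$ by moving it first to $o$ and then along $I_0$. At times close to $1$ this transport is concentrated on $I_0$. By Theorem \ref{thm:CM} it follows that $\mm(I_0)>0$.

Now take $y_1\in I_1$ and $y_2\in I_2$ at the same positive distance from $o$. Each point of $I_0$ is equidistant from $y_1$ and $y_2$. Hence the product of the normalized restriction of $\mm$ to $I_0$ with $\frac12(\delta_{y_1}+\delta_{y_2})$ is an optimal coupling. It is not induced by a map, which contradicts Theorem \ref{thm:CM}. \qed

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and Yu. Sachkov, \emph{Control theory from the geometric viewpoint}, Springer, 2004.

\bibitem{A} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991).

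\bibitem{B} Z. Balogh, \emph{Size of characteristic sets and functions with prescribed gradient}, J. Reine Angew. Math. 564 (2003).

\bibitem{CMT} G. Carron, I. Mondello and D. Tewodrose, \emph{Strong Kato limit can be branching}, arXiv:2411.18097.

\bibitem{CMi} F. Cavalletti and E. Milman, \emph{The globalization theorem for the curvature-dimension condition}, Invent. Math. 226 (2021).

\bibitem{CM1} F. Cavalletti and A. Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. 19 (2017).

\bibitem{CM2} F. Cavalletti and A. Mondino, \emph{Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds}, Invent. Math. 208 (2017).

\bibitem{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).

\bibitem{CN} T. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).

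\bibitem{D} Q. Deng, \emph{H\"older continuity of tangent cones in $RCD(K,N)$ spaces and applications to nonbranching}, Geom. Topol. 29 (2025).

\bibitem{H} L. Huang, \emph{Ricci curvatures of left invariant Finsler metrics on Lie groups}, Israel J. Math. 207 (2015).

\bibitem{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).

\bibitem{Ma1} M. Magnabosco, \emph{Example of an highly branching CD space}, arXiv:2102.00042.

\bibitem{Ma2} M. Magnabosco, \emph{Examples of $CD(0,N)$ spaces with non-constant dimension}, arXiv:2310.05738.

\bibitem{MMR} M. Magnabosco, A. Mondino and T. Rossi, \emph{On the rectifiability of $CD(K,N)$ and $MCP(K,N)$ spaces with unique tangents}, arXiv:2505.01151.

\bibitem{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976).

\bibitem{O1} S. Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations 36 (2009).

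\bibitem{O2} S. Ohta, \emph{Examples of spaces with branching geodesics satisfying the curvature-dimension condition}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem{O3} S. Ohta, \emph{On the curvature and heat flow on Hamiltonian systems}, Anal. Geom. Metr. Spaces 2 (2014).

\bibitem{OS} S. Ohta and K.-T. Sturm, \emph{Bochner--Weitzenb\"ock formula and Li--Yau estimates on Finsler manifolds}, Adv. Math. 252 (2014).

\bibitem{R} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).

\bibitem{RS} T. Rajala and K.-T. Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations 50 (2014).

\bibitem{S} K.-T. Sturm, \emph{On the geometry of metric measure spaces I, II}, Acta Math. 196 (2006).

\bibitem{V} C. Villani, \emph{Optimal transport. Old and new}, Springer, 2009.

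\end{thebibliography}

\end{document}
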